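\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage[top=30truemm,bottom=30truemm,left=25truemm,right=25truemm]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemm}[thm]{Lemma}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}
\newcommand{\E}{\mathbb{E}}
\newcommand{\T}{\mathbb{T}^2}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Cov}{Cov}

\begin{document}

\title[Triviality of the Wick-ordered cubic heat equation with jumps]{Triviality of the Wick-ordered cubic heat equation driven by subordinate cylindrical Brownian noises}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the defocusing cubic heat equation on the two-dimensional torus, driven by a subordinate cylindrical Brownian noise and Wick ordered conditionally on the subordinator. We prove that, in spite of the renormalization, the mollified solutions converge to zero, uniformly in the initial condition. This holds for a class of L\'evy subordinators which contains the stable and gamma subordinators with an arbitrary drift. In particular, an arbitrarily weak stable component in the time change destroys the dynamical $\Phi^4_2$ model. The proof rests on an analysis of the scaling-critical problem with white noise initial data, at a small coupling which does not vanish with the mollification scale $\eps$. We show that a jump of small size $a$ keeps its variance but multiplies the memory of the past by $\eps^{\gamma}$, with an anomalous exponent $\gamma\approx a^2/8\pi^2$.
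\end{abstract}
\maketitle

\section{Introduction}

In this paper, we identify the limit of the regularized solutions of the equation
\begin{equation}\label{formal}
\partial_t u-\Delta u=-u^{\Diamond 3}+\partial_tW_L
\end{equation}
on $\T=(\mathbb{R}/2\pi\mathbb{Z})^2$. Here $W$ is a cylindrical Brownian motion on $L^2(\T)$, $L$ is an independent L\'evy subordinator, $W_L(t)=W(L(t))$, and $u^{\Diamond3}$ is the Wick cube conditionally on $L$. There are two reasons to study this equation.

Firstly, it is the basic test of whether renormalization works for noises with jumps. For $L(t)=t$, equation \eqref{formal} is the dynamical $\Phi^4_2$ model, solved by Da Prato and Debussche \cite{DPD}; see also \cite{MW}. Nagoji \cite{N} extended the Wick ordering to general $L$. This gave local solutions of the wave equation with any polynomial nonlinearity, and of the heat equation with a quadratic one. For the heat equation of degree three and higher, the available bounds on the Wick powers are not integrable in time, and the problem was left open in \cite[Remark 1.2]{N}. We answer it for the cubic equation and the standard subordinators of infinite activity: the limit exists and is zero. Triviality is known for equations which are \emph{not} renormalized \cite{HRW,OOR}, where the missing counterterm acts as a divergent mass. Here that counterterm is present, and the mechanism is different.

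Secondly, the equation is scaling-critical. A jump of $L$ of size $a$ adds a spatial white noise of variance $a$ to the solution, and this has exactly the critical regularity for the cubic heat equation in dimension two. Subcritical Gaussian data are treated in \cite{HLR}. For white noise data, Gabriel, Rosati and Zygouras \cite{GRZ} and Castillo and Dunlap \cite{CD} studied the weak coupling regime, which corresponds to $a\simeq1/\log(1/\eps)$ at mollification scale $\eps$. There the limit is a linear function of the initial noise. In dimension three and higher, Piernot and Ying \cite{PY} proved a central limit theorem and showed, for small coupling, that the nonlinearity creates new noise. In \eqref{formal} the size of a jump does not depend on $\eps$, so we have to go beyond the weak coupling regime. We find that noise is created at every scale, and that it gradually replaces everything that was there before.

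\subsection{Strategy and main result}

Let $\rho\ge0$ be a smooth radial function on $\mathbb{R}^2$, supported in the unit ball, with $\int\rho=1$. Put $\rho_\eps=\eps^{-2}\rho(\cdot/\eps)$. Let $p_t$ be the kernel of $P_t=e^{t\Delta}$ on $\T$, and define
\[
q(t)=\|p_t*\rho_\eps\|_{L^2(\T)}^2,\qquad c(t)=\int_{(0,t]}q(t-s)\,dL(s).
\]
Thus $c(t)$ is the variance, given $L$, of the solution of the regularized linear equation. This is the renormalization of \cite{N}. The regularized version of \eqref{formal} is
\begin{equation}\label{eq}
du_\eps=\big(\Delta u_\eps-u_\eps^3+3c(t)u_\eps\big)dt+\rho_\eps*dW_L,\qquad u_\eps(0)=u_0\in C(\T).
\end{equation}
For fixed $\eps$, it has a unique global solution by the maximum principle.

Let $b\ge0$ be the drift of $L$ and $\nu$ its L\'evy measure. We assume that
\begin{equation}\label{A}
\int_{(0,1]}a^\beta\,\nu(da)<\infty\ \text{ for some }\beta\in(0,1),\qquad
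\liminf_{a\downarrow0}\frac{\nu([a,1])}{\log(1/a)}>0 .
\end{equation}
Stable, tempered stable, inverse Gaussian and gamma subordinators satisfy \eqref{A}. There is no condition on $b$ or on the large jumps, and there is no smallness assumption.

\begin{thm}\label{main}
Assume \eqref{A}. For every $T>0$ and $\sigma>1$,
\[
\sup_{u_0\in C(\T)}\|u_\eps(T)\|_{H^{-\sigma}(\T)}\longrightarrow0\quad\text{in probability as }\eps\to0 .
\]
If $L$ is an $\alpha$-stable subordinator, $0<\alpha<1$, this remains true after multiplication by $(\log(1/\eps))^{\gamma}$ for any $\gamma<1/4$.
\end{thm}

\begin{rem}
Let $L(t)=t+\vartheta S(t)$, where $S$ is a stable subordinator. For $\vartheta=0$, the solutions converge to the dynamical $\Phi^4_2$ model. For every $\vartheta>0$, they converge to zero. A finite renormalization does not help: the proof is unchanged if a constant $\mu\ge0$ is added to $c(t)$.
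\end{rem}

The second result describes the effect of one jump. Let $\xi$ be a white noise on $\T$ and $a>0$, and consider
\begin{equation}\label{single}
\partial_tv=\Delta v-v^3+3aq(t)v,\qquad v(0)=\sqrt a\,\rho_\eps*\xi .
\end{equation}
The derivative $w$ of $v$ with respect to a constant added to $v(0)$ solves
\begin{equation}\label{lin}
\partial_tw=\Delta w+3\big(aq(t)-v^2\big)w,\qquad w(0)=1 .
\end{equation}
We define the large-scale variance and the mean response by
\[
\chi_a(t)=\int_{\T}\E[v(t,0)v(t,x)]\,dx,\qquad Z_a(t)=\E[w(t,0)] .
\]
For the linear heat equation, these quantities would be $a$ and $1$.

\begin{thm}\label{one}
There are $a_0>0$ and $C<\infty$, depending only on $\rho$, with the following property. For $0<a\le a_0$ and $\eps^2\le t\le a$, we have, with $\lambda=\log(1/a)$,
\[
|\chi_a(t)-a|\le\lambda^Ca^2,\qquad
\Big|\log Z_a(t)+\frac{a^2}{16\pi^2}\log\frac t{\eps^2}\Big|\le\lambda^C\Big(a+a^3\log\frac t{\eps^2}\Big).
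\]
\end{thm}

The number of scales $\log(t/\eps^2)$ is unrestricted. For a fixed small $a$, the variance stays close to $a$ as $\eps\to0$, while the response vanishes like a power of $\eps$. This power is an analogue of the autocorrelation exponents of nonequilibrium statistical physics \cite{FH}.

\begin{rem}
The regularization \eqref{eq} belongs to the class allowed in \cite[Remark 1.8]{N} when $\hat\rho\ge0$. We use the positivity and the compact support of $\rho$, so the sharp Fourier cutoff is not covered. We do not treat higher degrees or L\'evy measures which violate \eqref{A}, and we do not prove that the exponent $1/4$ is optimal.
\end{rem}

We now explain the proof. In \eqref{single}, the counterterm cancels the damping by the cubic term to first order when $\chi_a=a$, and this value of the variance is stable. To second order, the cubic term creates variance at the rate $a^3/8\pi^2$ per unit of $\log t$. Since the total variance is pinned, the older components must decay, which gives Theorem \ref{one}. To make this rigorous for arbitrarily many scales, we restart a perturbative expansion at each scale, in the spirit of the renormalization group for parabolic equations \cite{BKL}. The restart is possible because the cubic damping gives a deterministic bound on the range of dependence.

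For Theorem \ref{main}, we follow the large-scale variance $V$ of the full solution. Across a jump of size $a$, it changes approximately by the rule $V\mapsto Z_a^2V+\chi_a$. Small jumps with $a^2\log(1/\eps)\gg1$ therefore erase the past, and under \eqref{A} such a jump occurs shortly before $T$. The remaining task is to show that the smaller jumps and the Brownian component do not amplify the solution afterwards.

We borrow from \cite{CD} the use of the maximum principle to bound the Malliavin derivative, and from \cite{PY} the matching lower bound by Jensen's inequality.

The paper is organized as follows. Section 2 collects comparison estimates and probabilistic tools. In Section 3, we prove Theorem \ref{one}. Section 4 contains the estimates for the full equation, and in Section 5 we prove Theorem \ref{main}.

\subsection{Notations}
\begin{enumerate}
\item $\|\cdot\|_p$ is the norm of $L^p(\Omega)$, and $\kappa(\cdot,\dots,\cdot)$ denotes joint cumulants. Spatial integrals without a domain are over the torus.
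\item A random field is \emph{stationary} if its law is invariant under translations in space. For jointly stationary centered fields, we write $\langle f,g\rangle=\int\E[f(0)g(x)]dx$. On $\T$, this equals $|\T|^{-1}\E[\int f\int g]$.
\item We write $X\lesssim Y$ or $X=O(Y)$ if $|X|\le CY$, where $C$ does not depend on $a$, $\eps$ or the time. The letters $c_0,c_1$ denote small positive constants.
\end{enumerate}

\section{Preliminary}

From $q(t)=(p_{2t}*\rho_\eps*\rho_\eps)(0)$, we obtain on bounded time intervals
\begin{equation}\label{q}
q(t)\le p_{2t}(0),\qquad q(t)\lesssim\frac1{t+\eps^2},\qquad 8\pi tq(t)=1+O\Big(\frac{\eps^2}t+t\Big).
\end{equation}
In this section, $L$ is a deterministic nondecreasing c\`adl\`ag function and $m\ge0$ is a bounded function of time. We consider
\begin{equation}\label{gen}
du=(\Delta u-u^3+m(t)u)dt+\rho_\eps*dW_L .
\end{equation}
Equation \eqref{single} is the case where $dL=a\delta_0$ and the solution vanishes before time $0$.

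\subsection{Comparison estimates}

\begin{lemm}\label{comp}
Let $u$ and $u'$ solve \eqref{gen} on $(s,t]$ with the same noise and continuous data at time $s$.
\begin{enumerate}
\item If $u(s)\le u'(s)$, then $u(t)\le u'(t)$. In general,
\[
|u-u'|(t)\le e^{\int_s^tm}P_{t-s}|u-u'|(s).
\]
If the equation for $u$ has an additional source $f$, this bound holds with the additional term $\int_s^te^{\int_r^tm}P_{t-r}|f(r)|dr$.
\item Suppose that $m(r)\le(r-s+\eps^2)^{-1}+m_1(r)$, where $m_1\ge0$ and $\int_s^tm_1\le1$. Then $|u-u'|(t,x)\lesssim(t-s)^{-1/2}$. If moreover $u(s)=u'(s)$ on $x+[-R,R]^2$, then
\[
|u-u'|(t,x)\lesssim(t-s)^{-1/2}e^{-R/\sqrt{t-s}} .
\]
The constants are absolute.
\end{enumerate}
\end{lemm}

\begin{proof}
The difference $u-u'$ solves a linear heat equation with potential $m-(u^2+uu'+u'^2)$. This gives (1).

For (2), let $s=0$ and lift the solutions to $\mathbb{R}^2$. Since $u^2+uu'+u'^2\ge(u-u')^2/4$, the function $d=e^{-\int_0^tm_1}|u-u'|$ is a bounded subsolution of
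\[
\partial_td=\Delta d+(t+\eps^2)^{-1}d-d^3/4 .
\]
Let $g(y)=(1+e^y)^{-1}$ and let $z$ be an affine function with $|\nabla z|=1$. The function $At^{-1/2}g(z/\sqrt t)$ is a supersolution of $\partial_t\psi=\Delta\psi+\psi/t-\psi^3/4$ provided that
\[
-\tfrac32g-\tfrac12yg'-g''+\tfrac14A^2g^3\ge0 .
\]
We have $g'=-g(1-g)$ and $|g''|\le g$. Hence this inequality holds for $y\ge10$ and any $A$, and it holds for $y\le10$ if $A$ is a large absolute constant.

The sum $\psi$ of the four supersolutions corresponding to $z(x')=R\pm(x'-x)_i$, $i=1,2$, is again a supersolution. For small $h\le\eps^2$, we have $\psi(h)\ge d(0)$, and so $\psi(t+h)\ge d(t)$. Letting $h\to0$ gives the second bound. The case $R=0$ gives the first.
\end{proof}

\subsection{Probabilistic tools}

\begin{lemm}\label{gauss}
Let $u$ solve \eqref{gen} on $(s,t]$ with deterministic data, and put $A(r)=e^{\int_r^tm}$.
\begin{enumerate}
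\item For $2\le p<\infty$, with $C_2=1$,
\[
\|u(t,x)-\E u(t,x)\|_p^2\le C_p\int_{(s,t]}A(r)^2q(t-r)\,dL(r),\qquad
\Var\Big(\int u(t)\Big)\le|\T|\int_{(s,t]}A^2\,dL .
\]
The same bounds hold conditionally on the noise at one jump time, with the corresponding atom removed from $dL$.
\item For finite positive measures $\mu,\mu'$ and odd $j$, the variables $(\int u(t)d\mu)^j$ and $\int u(t)d\mu'$ have nonnegative covariance.
\item If $u(s)=0$, then $u$ is stationary, has the same law as $-u$, and
\[
\E u(t,x)^2\ge\exp\Big(-6\int_s^t\E u(r,x)^2dr\Big)\int_{(s,t]}q(t-r)\,dL(r).
\]
\end{enumerate}
\end{lemm}

\begin{proof}
The noise is an isonormal process over $L^2(dL\otimes dx)$. The Malliavin derivative of $u$ solves the linearized equation. By the Feynman--Kac formula,
\[
D_{r,y}u(t,x)=\mathbf{E}_x\Big[\exp\Big(\int_r^t(m-3u^2)(r',B_{t-r'})dr'\Big)\rho_\eps(B_{t-r}-y)\Big],
\]
where $B$ is the Brownian motion with generator $\Delta$. Thus
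\[
0\le D_{r,y}u(t,x)\le A(r)(p_{t-r}*\rho_\eps)(x-y).
\]
Statement (1) follows from the Gaussian Poincar\'e and concentration inequalities.

Statement (2) is a form of Pitt's inequality \cite{Pitt}. It follows from $D u\ge0$ and the formula $\Cov(F,G)=\int_0^\infty e^{-\theta}\E(DF,T_\theta DG)\,d\theta$, where $T_\theta$ is the Ornstein--Uhlenbeck semigroup; see \cite{Nua} for the Malliavin calculus.

For (3), apply Jensen's inequality for a fixed path $B$. By stationarity,
\[
\E D_{r,y}u(t,x)\ge\exp\Big(-3\int_s^t\E u^2\Big)(p_{t-r}*\rho_\eps)(x-y).
\]
The variance is at least the squared norm of $\E Du$, which is the kernel of the first chaos.
\end{proof}

\begin{lemm}[{\cite[Theorem 2]{BBLM}}]\label{ES}
Let $F$ be a function of finitely many independent random variables, and let $F^i$ be obtained by resampling the $i$th variable. For $p\ge2$,
\[
\|F-\E F\|_p^2\le Cp\,\Big\|\sum_i(F-F^i)^2\Big\|_{p/2}.
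\]
\end{lemm}

Let $\xi$ be a white noise on a flat torus, and let $\mathcal F_R$ be generated by its restriction to $[-R,R]^2$. We consider fields of the form $f(x)=F(\xi(x+\cdot))$ such that
\begin{equation}\label{loc}
\|f(0)\|_n\le K,\qquad\|f(0)-\E[f(0)|\mathcal F_R]\|_n\le Ke^{-c_0R/\sqrt r}\quad\text{for all }R>0 .
\end{equation}

\begin{lemm}\label{cum}
If $f_1,\dots,f_n$ satisfy \eqref{loc} and $D$ is the diameter of $\{x_1,\dots,x_n\}$, then
\[
|\kappa(f_1(x_1),\dots,f_n(x_n))|\lesssim_n\min\Big(\prod_i\|f_i(0)\|_n,\ K^ne^{-c_1D/\sqrt r}\Big).
\]
\end{lemm}

\begin{proof}
The first bound is H\"older's inequality. For the second, split the points into two groups at distance at least $D/n$. Replace each $f_i(x_i)$ by its conditional expectation given the noise on $x_i+[-R,R]^2$, where $R=D/4n$. The two groups become independent, so the cumulant vanishes. The error is estimated by multilinearity and \eqref{loc}.
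\end{proof}

\section{A single jump}

In this section, $a$ is small and all times are at most $a$. We write $\chi=\chi_a$, $Z=Z_a$ and
\[
m=3aq,\qquad e(t)=\E v(t,0)^2,\qquad\lambda=\log(1/a),\qquad\Lambda=a^{-20},\qquad t_0=\Lambda^2\eps^2 .
\]
The notations $X\prec Y$ and $X=O_\prec(Y)$ mean $|X|\le C\lambda^CY$, with $C$ independent of $a,\eps,t$. The symbol $O(a^\infty)$ means $O(a^n)$ for every $n$. By \eqref{q},
\begin{equation}\label{growth}
\int_0^{t_0\wedge a}m\lesssim a\lambda,\qquad\int_{t/\Lambda}^tm\lesssim a\lambda .
\end{equation}
The solution $v$ is an odd function of $\xi$. Let $v'$ be the solution for a noise which agrees with $\xi$ on $x+[-R,R]^2$. Lemma \ref{comp} gives
\begin{equation}\label{det}
|v(t,x)|\lesssim t^{-1/2},\qquad|v-v'|(t,x)\lesssim t^{-1/2}e^{-(R-\eps)/\sqrt t} .
\end{equation}

For fixed $t$, the field $\sqrt t\,v(tr,\sqrt tx)$ solves \eqref{single} on the torus of side $2\pi/\sqrt t$, with $\eps$ replaced by $\eps/\sqrt t$. The quantities $\chi$, $Z$, $te(t)$ and $tm(t)$ are unchanged. We refer to this operation as rescaling to $t=1$. Afterwards, we always put $s=1/\Lambda$.

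After rescaling, we call a field \emph{$r$-local}, where $s\le r\le1$, if it satisfies \eqref{loc} for every $n$ with $K=O(a^{-C})$. By \eqref{det}, $v(r)$ is $r$-local if $r\ge\eps^2$. Sums and products of $r$-local fields are $r$-local, and so are their images under $P_{r'}$ for $r'\le r$. For centered $r$-local fields, even $n$ and $r\le r'\le1$, we have
\begin{equation}\label{avg}
|\langle f,g\rangle|\prec r\|f\|_2\|g\|_2+O(a^\infty),\qquad
\|P_{r'-r}f\|_n\prec\sqrt{r/r'}\,\|f\|_n+O(a^\infty).
\end{equation}
To see this, use the first bound of Lemma \ref{cum} for $D\le\lambda^2\sqrt r$ and the second bound otherwise. This gives the first estimate. The second estimate is trivial for $r'\le2r$. For $r'>2r$, the same splitting and $p_{r'-r}\lesssim1/r'$ bound the $j$th cumulant of $P_{r'-r}f$ by $O_\prec((r/r')^{j-1}\|f\|_j^j)+O(a^\infty)$. Expanding the $n$th moment in cumulants gives the claim. This argument uses \eqref{loc} only for the given $n$.

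\subsection{Lemmas}

For $t\le t_0$, Lemma \ref{gauss} and \eqref{growth} give
\begin{equation}\label{init}
\|v(t,x)\|_p^2\lesssim\frac a{t+\eps^2},\qquad te(t)\le\frac a2,\qquad Z(t)=1+O(a\lambda),\qquad\chi(t)=a+O(a^2\lambda).
\end{equation}
Indeed, the first two bounds and the upper bound on $\chi$ follow from Lemma \ref{gauss}(1). The Feynman--Kac formula gives $w\le e^{\int m}$ and, by Jensen's inequality, $Z\ge e^{-3\int e}$. Gaussian integration by parts gives
\begin{equation}\label{ibp}
\E\big[v(t,0)\,\xi(1)\big]=\sqrt a\,Z(t),
\end{equation}
so $\chi\ge aZ^2$ by the Cauchy--Schwarz inequality.

We argue by continuity. Let $T_*$ be the largest time in $(0,a]$ such that $te(t)\le a$ for all $t\le T_*$. We first show that this bound on the variance controls all moments.

\begin{lemm}\label{mom}
For $t\le T_*$ and $p<\infty$, we have $\|v(t,x)\|_p\prec\sqrt{a/t}$.
\end{lemm}

\begin{proof}
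By \eqref{init}, we may assume that $t>t_0$. Rescale to $t=1$, so that $s\ge\eps^2$. Partition the torus into congruent squares $B$ with centers $y_B$ and side between $\sqrt s$ and $2\sqrt s$. Let $v^B$ be the solution with the noise in $B$ resampled from an independent copy $\xi'$. Put
\[
\omega_B=e^{-|y_B|},\qquad A_B=\int_{|y-y_B|\le\lambda^2\sqrt s}|v-v^B|^2(s,y)\,dy .
\]
By Lemma \ref{comp}(1), $|v-v^B|(1,0)\le2\int p_{1-s}(y)|v-v^B|(s,y)dy$. We have $p_{1-s}(y)\lesssim\omega_Be^{|y-y_B|}$. Use the Cauchy--Schwarz inequality on the disc defining $A_B$, and \eqref{det} outside it. This gives
\[
|v-v^B|^2(1,0)\lesssim s\,\omega_B^2\,(\lambda^4A_B+a^{20}).
\]
Let $S=\sum_Bs\,\omega_B^2A_B$. Since $\sum_Bs\,\omega_B^2\lesssim1$ and $e(s)\le a/s$, we have $\E S\prec a$.

By \eqref{det}, resampling $(\xi,\xi')$ in a square $B'$ changes $A_B$ by at most
\[
C\lambda^4\exp\big(-c_0(|y_B-y_{B'}|/\sqrt s-\lambda^2)_+\big).
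\]
Hence it changes $S$ by $O_\prec(s\,\omega_{B'}^2)$. Lemma \ref{ES} gives $\|S-\E S\|_p\prec\sqrt s$, and so $\|S\|_p\prec a$. Applying Lemma \ref{ES} to the centered variable $v(1,0)$, we obtain $\|v(1,0)\|_p^2\prec a$.
\end{proof}

Since $Z$ can be extremely small, we need estimates on $w$ relative to its mean.

\begin{lemm}\label{resp}
Let $\Lambda\eps^2\le t\le T_*$ and $s=t/\Lambda$. Then $Z(r)=Z(t)(1+O_\prec(a))$ for $r\in[s,t]$, and
\[
\|P_{t-s}w(s)-Z(s)\|_4\prec\Lambda^{-1/2}Z(t),\qquad\|w(t,x)-Z(t)\|_2\prec aZ(t).
\]
\end{lemm}

\begin{proof}
Let $E(t,R)$ be the supremum of $\|w(t,0)-w'(t,0)\|_4/Z(t)$ over all couplings of two white noises which agree on $[-R,R]^2$. We prove by induction over the intervals $[\Lambda^j\eps^2,\Lambda^{j+1}\eps^2]$, $j\ge0$, that
\begin{equation}\label{ind}
\|w(t,x)\|_4\le2Z(t),\qquad E(t,R)\le C_1e^{-R/4\sqrt t}\quad\text{for }R\ge4\sqrt t .
\end{equation}
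The assertions of the lemma are obtained in the induction step.

Suppose that \eqref{ind} holds at $s=t/\Lambda\ge\eps^2$. After rescaling, $w(s)/Z(s)$ satisfies \eqref{loc} with $n=4$ and $K=O(1)$. Hence \eqref{avg} gives $\|P_{t-s}w(s)-Z(s)\|_4\prec\Lambda^{-1/2}Z(s)$. For $r\in[s,t]$, we have
\[
0\le w(r)\le(1+O(a\lambda))P_{r-s}w(s).
\]
Thus $\|w(r)\|_4\le4Z(s)$ and $\|w(t)\|_4\le\frac32Z(s)$. By Duhamel's formula and Lemma \ref{mom},
\[
\|w(r)-P_{r-s}w(s)\|_2\le\int_s^r\|m-3v^2\|_4\|w\|_4\,dr'\prec aZ(s).
\]
These estimates give the assertions of the lemma and the first bound in \eqref{ind} at time $t$.

For the second bound, we use the representation
\[
w(t,0)=\mathbf{E}_0\Big[\exp\Big(\int_s^t(m-3v^2)(r,B_{t-r})dr\Big)w(s,B_{t-s})\Big]
\]
and the same formula for $w'$. Both exponential weights are at most $2$. The path leaves $[-R/2,R/2]^2$ with probability $O(e^{-R/4\sqrt t})$. On the other paths, by \eqref{det} and $\eps\le R/4$, the two exponents differ by at most
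\[
C\int_0^tr^{-1}e^{-R/4\sqrt r}dr\lesssim e^{-R/4\sqrt t}.
\]
Minkowski's inequality therefore gives
\[
E(t,R)\le4E(t/\Lambda,R/2)+C_0e^{-R/4\sqrt t}.
\]
Since $\Lambda$ is large, this proves \eqref{ind} at time $t$ with $C_1=2C_0$.

For the initial interval $\eps^2\le t\le\Lambda\eps^2$, the first bound in \eqref{ind} follows from $w\le1+O(a\lambda)$ and \eqref{init}. The second follows from the last argument with $s=0$, where $w(0)=w'(0)=1$.
\end{proof}

\subsection{Flow of the variance and the response}

The next lemma is the main step. The same rate $\Theta$ appears in the equations for $Z$ and $\chi$, and the equation for $\chi$ has an additional positive term.

\begin{lemm}\label{flow}
For $t_0\le t\le T_*$, we have $\chi(t)\prec a$ and $te(t)=\chi(t)/8\pi+O_\prec(a^2)$. Moreover, there is a function $\Theta(t)=\frac3{8\pi}(a-\chi(t))+O_\prec(a^2)$ such that
\[
\frac{tZ'}Z=\Theta+O_\prec(a^3),\qquad t\chi'=2\Theta\chi+\frac{\chi^3}{8\pi^2}+O_\prec(a^4).
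\]
\end{lemm}

\begin{proof}
Rescale to $t=1$, so that $s=a^{20}\ge\Lambda\eps^2$.

\emph{Step 1: Expansion of the solution.} For $s\le r\le1$, put
\[
G(r)=P_{r-s}v(s),\qquad N(r)=v(r)-G(r)=\int_s^rP_{r-r'}(mv-v^3)(r')\,dr',
\]
and let $N_1=\int_s^1P_{1-r}(mG-G^3)(r)\,dr$. The fields $mv-v^3$ and $mG-G^3$ at time $r$ are odd in $\xi$, hence centered, and they are $r$-local. Lemma \ref{mom} and \eqref{avg} give
\begin{equation}\label{sizes}
\|G(r)\|_p\prec\frac{a^{1/2}}{\sqrt r},\qquad\|N(r)\|_p\prec\frac{a^{3/2}}{\sqrt r},\qquad\|N(1)-N_1\|_p\prec a^{5/2}.
\end{equation}
For instance, the second norm is $O_\prec(\int_s^r\sqrt{r'/r}\,(a/r')^{3/2}dr')$. For the third, we use that $mN-(v^3-G^3)$ has norm $O_\prec(a^{5/2}r^{-3/2})$ at time $r$. Since $\langle G(1),G(1)\rangle=\chi(s)$, \eqref{avg} also gives
\[
\chi(s)\prec a,\qquad\chi(1)=\chi(s)+O_\prec(a^2).
\]

\emph{Step 2: Cumulants of $G$.} By \eqref{det} and Lemma \ref{cum},
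\begin{equation}\label{cumv}
|\kappa(v(s,y_1),\dots,v(s,y_n))|\lesssim s^{-n/2}\prod_{i\ge2}e^{-c_1|y_i-y_1|/\sqrt s}.
\end{equation}
Odd cumulants vanish by symmetry. We abbreviate
\[
G_0=G(1,0),\qquad g=G(r,y),\qquad X=\int v(s,x)\,dx,\qquad K(r,y)=\E[G_0g].
\]
The function $K(r,\cdot)$ is the convolution of $p_{1+r-2s}$ with the covariance function of $v(s)$. Hence \eqref{cumv} gives
\begin{equation}\label{K}
K(r,y)=\chi(s)p_{1+r}(y)+O(\sqrt s\,e^{-|y|}).
\end{equation}
The side of the torus is at least $a^{-1/2}$, so in the following computations $p$ may be replaced by the planar heat kernel, up to errors $O(a^\infty)$. Put $e_0=\E G_0^2=K(1,0)$. Then
\[
e(1)=e_0+O_\prec(a^2)=\chi(1)/8\pi+O_\prec(a^2).
\]
The planar kernel satisfies $\int p_t^3=\frac13(4\pi t)^{-2}$. Therefore
\begin{equation}\label{Jzeta}
J:=18\int_s^1\!\!\int p_{1-r}(y)K(r,y)^2\,dy\,dr\prec a^2,\qquad
6\int_s^1\!\!\int K(r,y)^3\,dy\,dr=\frac{\chi(1)^3}{16\pi^2}+O_\prec(a^4).
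\end{equation}
We define $\Theta=m(1)-3e(1)+J$. By \eqref{q}, it has the asserted form.

Consider a cumulant of order $n$ whose entries are $j\ge1$ copies of $g$, some copies of $G_0$, and at most one $X$. We claim that it is
\begin{equation}\label{legs}
O(s^{n/2-1}r^{1-j}),
\end{equation}
and that its absolute value has an integral over $y$ of the same order if $G_0$ occurs among the entries. For the first claim, take $y_1$ in \eqref{cumv} to be the variable of one copy of $g$. Each other copy of $g$ gives a factor
\[
\int p_{r-s}(y-y_i)e^{-c_1|y_i-y_1|/\sqrt s}dy_i\lesssim s/r,
\]
and each $G_0$ or $X$ gives a factor $O(s)$. For the second claim, take $y_1$ to be the variable of a copy of $G_0$, and use one copy of $g$ to integrate over $y$, which gives a factor $O(s)$. In the same way, $\kappa(X,G_0,G_0,G_0)=O(s)$.

By the formula for cumulants of products \cite{LS}, $\kappa(X,G_0,G_0,g^3)$ is a sum of products of cumulants. The sum runs over the partitions of $(X,G_0,G_0,g,g,g)$ in which each block contains a copy of $g$. There are six pairings. By \eqref{legs}, each other partition contributes $O(s/r)$. We treat $\kappa(g^3,G_0,G_0,G_0)$ in the same way. Since $\E[Xg]=\chi(s)$, we obtain
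\begin{equation}\label{wick}
\begin{aligned}
\kappa(X,G_0,G_0,g^3)&=6\chi(s)K(r,y)^2+O(s/r),\\
\int\kappa(g^3,G_0,G_0,G_0)\,dy&=6\int K(r,y)^3dy+O(s/r),\\
\Cov(G_0^2,g^2)&=2K(r,y)^2+O(s/r).
\end{aligned}
\end{equation}

\emph{Step 3: The variance.} All fields in this step are taken at time $1$. With $H=v^3-3ev$, equation \eqref{single} gives
\[
\chi'=2(m-3e)\chi-2\langle v,H\rangle .
\]
By \eqref{sizes}, $H=H_0+H_1+H_2$, where
\[
H_0=G^3-3e_0G,\qquad H_1=3(G^2-e_0)N_1-6\E[GN_1]G,\qquad\|H_2\|_2\prec a^{7/2}.
\]
These fields are centered and $1$-local. Hence, by \eqref{avg} and \eqref{sizes},
\[
\langle v,H\rangle=\langle G,H_0\rangle+\langle G,H_1\rangle+\langle N_1,H_0\rangle+O_\prec(a^4).
\]
The first term is $\kappa(X,G_0,G_0,G_0)=O(s)$. By \eqref{legs} and \eqref{wick}, the other two are
\begin{align*}
\langle G,H_1\rangle&=3\int_s^1\!\!\int p_{1-r}(y)\,\kappa\big(X,G_0,G_0,m(r)g-g^3\big)\,dy\,dr=-J\chi(s)+O_\prec(s),\\
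\langle N_1,H_0\rangle&=\int_s^1\!\!\int\kappa\big(m(r)g-g^3,G_0,G_0,G_0\big)\,dy\,dr=-6\int_s^1\!\!\int K^3\,dy\,dr+O_\prec(s).
\end{align*}
Together with \eqref{Jzeta}, this proves the equation for $\chi$.

\emph{Step 4: The response.} Write $Z=Z(1)$. Equation \eqref{lin} gives
\[
Z'=(m-3e)Z-3\Cov\big(v(1,0)^2,w(1,0)\big).
\]
We insert
\[
w(1)=P_{1-s}w(s)+\int_s^1P_{1-r}\big[(m-3v^2)w\big](r)\,dr .
\]
By Lemma \ref{resp}, the first term contributes $O_\prec(\sqrt s\,Z)$ to the covariance. The same lemma gives $\|w(r)-Z\|_2\prec aZ$ for all $r\in[s,1]$. By Lemma \ref{mom} and H\"older's inequality,
\[
\Cov\big(v(1,0)^2,w(1,0)\big)=-3Z\int_s^1\!\!\int p_{1-r}(y)\Cov\big(v(1,0)^2,v(r,y)^2\big)dy\,dr+O_\prec(a^3Z).
\]
By \eqref{sizes} and \eqref{wick}, the covariance in the integrand is $2K(r,y)^2+O_\prec(a^3/r)$. The right-hand side is therefore $-JZ/3+O_\prec(a^3Z)$, and $Z'=\Theta Z+O_\prec(a^3Z)$.
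\end{proof}

\begin{proof}[Proof of Theorem \ref{one}]
For $t\le t_0$, the theorem follows from \eqref{init}. On $[t_0,T_*]$, Lemma \ref{flow} shows that $y=\chi/a-1$ satisfies
\[
ty'=-\frac{3a}{4\pi}y(1+y)+O_\prec(a^2),\qquad y(t_0)=O(a\lambda).
\]
For a large constant $C$ and small $a$, the function $y$ cannot leave the interval $[-\lambda^Ca,\lambda^Ca]$. Thus $\chi=a+O_\prec(a^2)$ and $te(t)\le a/2$ up to time $T_*$. By continuity, $T_*=a$.

Finally, $\Theta$ cancels in
\[
t\frac d{dt}\Big(\log Z-\frac12\log\chi\Big)=-\frac{\chi^2}{16\pi^2}+O_\prec(a^3)=-\frac{a^2}{16\pi^2}+O_\prec(a^3).
\]
We integrate from $t_0$ to $t$ and use \eqref{init}.
\end{proof}

\section{Estimates for the full equation}

Fix $T>0$. In this section, $L$ is a fixed path, $dL$ is regarded as a measure on $(0,T]$, and expectations are over the other sources of randomness. Constants may depend on $T$ and $b$, and $\eps$ is sufficiently small. We use the parameters
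\[
\ell=\log(1/\eps),\qquad\delta=\ell^{-2/(1-\beta)},\qquad Q=\delta^{-2},\qquad\tau=Q^{-30}.
\]
Note that $Q\ge\ell^4$ and that $\tau$ is much larger than any positive power of $\eps$. We decrease $a_0$ so that $3a_0q(r)\le\frac1{100}(r+\eps^2)^{-1}$ for $r\le1$. The symbol $O_p(x)$ denotes a random variable, or a field uniformly in space, whose $L^p(\Omega)$ norm is $O(x)$.

Let $u$ be the solution of the equation in \eqref{eq} on $[T/2,T]$ with $u(T/2)=\pm M$. Here $M>0$ is a constant and the sign is uniform and independent of the noise. All estimates below are uniform in $M$. The field $u$ is stationary and symmetric. We put
\[
V(r)=\langle u(r),u(r)\rangle .
\]
It\^o's formula for $(\int u)^2$ gives
\begin{equation}\label{ito}
dV=\big(6cV-2\langle u^3,u\rangle\big)dr+dL .
\end{equation}
The conclusion of Lemma \ref{gauss}(2) holds for $u$. Indeed, it holds given the sign, and the conditional means increase with the sign by Lemma \ref{comp}(1). In particular,
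\begin{equation}\label{fkg}
\E[u(r,x)u(r,y)]\ge0,\qquad\langle u(r)^3,u(r)\rangle\ge0 .
\end{equation}

\subsection{Good times}

We say that $r$ is \emph{good} for a measure $\mu$ if $\mu([r-h,r+h])\le Qh$ for all $h>0$. When no measure is mentioned, we mean $dL$. Let $c_\mu(r)=\int_{(0,r]}q(r-r')\mu(dr')$. If $r$ is good for $\mu$, then
\begin{equation}\label{good}
c_\mu(r)\lesssim Q^2,\qquad\int_{r-h}^{r+h}c_\mu\lesssim Q^2h\quad(0<h\le1).
\end{equation}
To see this, decompose $\mu$ according to the dyadic distance from $r$ and use \eqref{q}. For the second bound, the mass within distance $2h$ contributes $O(Qh\ell)$, and so does the sum over the other dyadic ranges.

\begin{lemm}\label{short}
Let $3T/4\le r<r+h\le T$ with $h\le\tau$. Suppose that $r$ is good for the restriction of $dL$ to $(0,r+h)$. Put $\varphi=u(r)$, and let $Y$ solve the equation in \eqref{eq} with $Y(r)=0$. Then, for every $p<\infty$,
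\[
\|\varphi(x)\|_p\lesssim Q^2,\qquad u((r+h)-)=P_h\varphi+Y((r+h)-)+O_p(Q^6h).
\]
\end{lemm}

\begin{proof}
By \eqref{good}, the integral of $3c$ over $[r-Q^{-3},r]$ is at most $1$. Consider the solution started from zero at time $r-Q^{-3}$. At time $r$, it differs from $u$ by $O(Q^{3/2})$ by Lemma \ref{comp}(2), and it is $O_p(c(r)^{1/2})$ by Lemma \ref{gauss}. This proves the first bound.

On $[r,r+h)$, the same lemmas give $\|Y\|_p\lesssim c^{1/2}$ and $\|u-Y\|_p\lesssim Q^2$. The difference $z=u-Y$ solves
\[
\partial_tz=\Delta z+3cz-z^3-3z^2Y-3zY^2,\qquad z(r)=\varphi .
\]
By \eqref{good}, the time integral of the $L^p(\Omega)$ norm of the last four terms is $O(Q^6h)$.
\end{proof}

\subsection{The Brownian component}

The drift $b$ contributes a term of order $\ell$ to $c$. Most of this term is cancelled by the cubic term in \eqref{ito}. Put $b_\tau=b\int_0^\tau q$.

\begin{lemm}\label{drift}
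If $r$ and $r-\tau$ are good times in $[3T/4,T]$, then
\[
\langle u(r)^3,u(r)\rangle\ge3b_\tau V(r)-CQ^{-3}.
\]
\end{lemm}

\begin{proof}
Apply Lemma \ref{short} on $[r-\tau,r]$, and put $U=(P_\tau\varphi)(0)$ and $Y_0=Y(r,0)$. By Lemma \ref{gauss} and \eqref{good}, $Y_0=O_p(Q)$ and $\int Y(r)=O_2((Q\tau)^{1/2})$. Hence $\int u(r)=\int\varphi+O_2(Q^6\tau^{1/2})$. It follows that
\[
V(r)=V(r-\tau)+O(Q^8\tau^{1/2}),\qquad
\langle u(r)^3,u(r)\rangle=\E\Big[(U+Y_0)^3\int\varphi\Big]+O(Q^{12}\tau^{1/2}).
\]
Since $Y_0$ is symmetric and independent of $\varphi$, the last expectation equals
\[
\E\Big[U^3\int\varphi\Big]+3\,\E[Y_0^2]\,V(r-\tau).
\]
The first term is nonnegative by Lemma \ref{gauss}(2). By Lemma \ref{gauss}(3), $\E Y_0^2\ge(1-CQ^2\tau)b_\tau$. We conclude using $b_\tau\lesssim\ell$, $V(r-\tau)\lesssim Q^4$ and $Q^{12}\tau^{1/2}=Q^{-3}$.
\end{proof}

\subsection{Crossing a jump}

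\begin{lemm}\label{jump}
Suppose that $L$ has a jump of size $a\in[\delta,a_0]$ at time $s$, where $[s-\eps,s+\tau]\subset[3T/4,T]$. Suppose also that $s$ and $s-\eps$ are good for $\mu=dL-a\delta_s$. Then
\[
V(s+\tau)=Z_a(\tau)^2\,V(s-\eps)+\chi_a(\tau)+O(Q^{-3}).
\]
\end{lemm}

\begin{proof}
Shift time so that $s=0$. The noise at time $0$ is $\sqrt a\,\rho_\eps*\xi$, and $c=aq+c_\mu$ on $[0,\tau]$. Put $\varphi=u(-\eps)$ and $\psi=P_\eps\varphi$. Let $v^\psi$ solve the equation in \eqref{single} with
\[
v^\psi(0)=\rho_\eps*(\psi+\sqrt a\,\xi).
\]

\emph{Step 1: Removing the rest of the noise.} We show that
\begin{equation}\label{remove}
\int u(\tau)=\int v^\psi(\tau)+O_2(Q^2\tau^{1/2}).
\end{equation}
Let $\mathcal G$ be generated by $\xi$ and all the randomness up to time $-\eps$. Put $\bar u=\E[u|\mathcal G]$. Let $Y$ start from zero at time $-\eps$ and solve the same equation as $u$, with the same $c$, but with the noise at time $0$ removed. It is symmetric and independent of $\mathcal G$. For $r\in[-\eps,\tau]$, put
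\[
A(r)=\Big(\frac{\tau+\eps^2}{r_++\eps^2}\Big)^{1/100},\qquad
\Sigma(r)=\int_{(-\eps,r]}A(r')^2q(r-r')\,\mu(dr').
\]
By \eqref{good} and the choice of $a_0$, $\exp(3\int_r^\tau c)\lesssim A(r)$. Lemma \ref{gauss}(1) gives
\begin{equation}\label{condvar}
\Var(u(r,x)|\mathcal G)+\E Y(r,x)^2\lesssim\Sigma(r),\qquad
\Var\Big(\int u(\tau)\,\Big|\,\mathcal G\Big)\lesssim\int_{(-\eps,\tau]}A^2d\mu\lesssim Q\tau .
\end{equation}
In the last bound, the positive times contribute $O(Q\tau)$ by a dyadic decomposition, and the negative times contribute $O(Q\eps^{1-4/100})$.

It remains to compare $\bar u$ with $v^\psi$. For $r>0$, the difference $z=u-Y$ satisfies $|z|\lesssim r^{-1/2}$ by Lemma \ref{comp}(2). Its conditional mean is $\bar u$, and its conditional variance is $O(\Sigma(r))$. Since $\E Y=\E Y^3=0$,
\[
\E[u^3|\mathcal G]-\bar u^3=\E\big[z^3-\bar u^3+3(z^2-\bar u^2)Y+3zY^2\,\big|\,\mathcal G\big]=O\big(r^{-1/2}\Sigma(r)\big).
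\]
Thus $\bar u$ solves the equation in \eqref{single} on $(0,\tau]$ with an additional source $f$ satisfying $|f(r)|\lesssim r^{-1/2}(\Sigma+c_\mu)(r)$. By Lemma \ref{short},
\[
\bar u(0)=\psi+\sqrt a\,\rho_\eps*\xi+O_2(Q^6\eps).
\]
Moreover, $\psi-\rho_\eps*\psi=O_2(Q^2\eps^{1/2})$, because $\nabla\psi=O_2(Q^2\eps^{-1/2})$. Lemma \ref{comp}(1) now gives
\[
\|(\bar u-v^\psi)(\tau,x)\|_2\lesssim A(0)Q^6\eps^{1/2}+\int_0^\tau A(r)r^{-1/2}(\Sigma+c_\mu)(r)\,dr .
\]
The first term is $O(Q^6\eps^{1/2-2/100})$. By \eqref{good} and a dyadic decomposition, $c_\mu$ contributes $O(Q^2\tau^{1/2})$ to the integral. By Fubini's theorem, \eqref{q} and the monotonicity of $A$, the contribution of $\Sigma$ is at most
\[
C\ell\int_{(-\eps,\tau]}A(r')^3|r'|^{-1/2}\mu(dr')\lesssim\ell Q\big(\tau^{1/2}+\eps^{1/2-6/100}\big).
\]
Together with \eqref{condvar}, this proves \eqref{remove}.

\emph{Step 2: Linear response to the past.} We condition on $\psi$ and write $\E_\xi$ for the expectation over $\xi$. The field $v^\psi$ is the solution of \eqref{single} for the shifted noise $\xi+g$, where $g=\psi/\sqrt a$.

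Let $R=Q\sqrt\tau$ and $S_x=x+[-R,R]^2$. Let $F_x(\xi)$ be the value at $(\tau,x)$ of the solution of \eqref{single} for the noise $\xi1_{S_x}$. By \eqref{det}, $|F_x|\lesssim\tau^{-1/2}$. Also, $F_x(\xi)$ and $F_x(\xi+g)$ approximate $v(\tau,x)$ and $v^\psi(\tau,x)$ up to a deterministic error $O(\tau^{-1/2}e^{-Q})$, which is negligible below. Put $n_x=\|g\|_{L^2(S_x)}$. By Lemma \ref{short} and $a\ge Q^{-1/2}$,
\[
\|n_x^2\|_2\lesssim Q^7\tau .
\]

We have $\E_\xi F_x(\xi)=0$ by oddness. The Cameron--Martin density of the shift by $g1_{S_x}$ differs from $1+\xi(g1_{S_x})$ by $(e^{n_x^2}-1-n_x^2)^{1/2}$ in $L^2$. Hence
\[
\big|\E_\xi F_x(\xi+g)-\E_\xi[F_x(\xi)\,\xi(g)]\big|\lesssim\tau^{-1/2}n_x^2
\]
when $n_x\le1$. The same bound is trivial when $n_x>1$. By translation invariance,
\[
\int\E_\xi[F_x(\xi)\,\xi(g)]\,dx=\E[F_0(\xi)\,\xi(1)]\int g .
\]
Using \eqref{ibp} and $\int\psi=\int\varphi$, we obtain
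\begin{equation}\label{mean}
\E_\xi\int v^\psi(\tau)=Z_a(\tau)\int\varphi+O_2(Q^7\tau^{1/2}).
\end{equation}

The variables $F_x$ and $F_y$ are independent unless $S_x$ meets $S_y$. On $S_x\cup S_y$, the laws of $\xi$ and $\xi+g$ are at total variation distance at most $n_x+n_y$. The shift therefore changes the covariance of $F_x$ and $F_y$ by $O(\tau^{-1}(n_x+n_y))$. Integrating over $|x-y|\lesssim R$ gives
\begin{equation}\label{var}
\E\,\Var_\xi\Big(\int v^\psi(\tau)\Big)=|\T|\,\chi_a(\tau)+O(Q^6\tau^{1/2}).
\end{equation}
We have $\int\varphi=O_2(Q^2)$, and $Z_a(\tau)+\chi_a(\tau)\lesssim1$ by Theorem \ref{one}. Combining \eqref{remove}, \eqref{mean} and \eqref{var} gives the lemma, with an error $O(Q^{12}\tau^{1/2})$.
\end{proof}

\section{Proof of the triviality}

We now prove Theorem \ref{main}. Removing the jumps larger than $H$ changes $L$ on $[0,T]$ with a probability which tends to zero as $H\to\infty$. We may therefore assume that $\nu$ has bounded support. Then $\int a^\beta\nu(da)<\infty$ and $L$ has finite mean. Doob's inequality for the backward martingale $L(h)/h$, applied on both sides of $r$, gives
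\begin{equation}\label{doob}
\mathbb{P}(r\text{ is not good})\lesssim Q^{-1}.
\end{equation}
We write $a_s$ for the size of the jump at time $s$. We decrease $a_0\le1$ once more, so that Theorem \ref{one} gives, for $\delta\le a\le a_0$,
\begin{equation}\label{use}
\chi_a(\tau)\le2a,\qquad Z_a(\tau)^2\le\exp\big(a^\beta-a^2\ell/100\big).
\end{equation}
Here we used $\log(\tau/\eps^2)\ge\ell$ and $8\pi^2<100$.

\subsection{Decay of the variance}

Fix a large constant $n$, and put
\[
\eta=n/\log\ell,\qquad I=(T-\eta,T],\qquad a_*=\ell^{-1/3}.
\]
For $r\in I$, define
\[
\Gamma(r)=b\int_\tau^Tq+b_\tau1_{\{r\text{ or }r-\tau\text{ is not good}\}}
+\sum_{s\le r,\ a_s<\delta}a_sq(r-s)+\sum_{s<r-\tau}a_sq(r-s).
\]
We have $\int_{(0,\delta)}a\,\nu(da)\lesssim\delta^{1-\beta}=\ell^{-2}$. By \eqref{q} and \eqref{doob}, the expectation of $\Gamma(r)$ over $L$ is at most
\begin{equation}\label{EG}
C\big(\log(1/\tau)+\ell/Q+\ell^{-1}\big)\lesssim\log\ell .
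\end{equation}
Consider the following conditions on $L$.
\begin{enumerate}
\item The time $T-\eta$ is good. For every $s\in[T/2,T]$ with $a_s\ge\delta$, the times $s$ and $s-\eps$ are good for $dL-a_s\delta_s$, and $s$ is at distance more than $\tau$ from $T-\eta$ and $T$.
\item $\sum_{s\in I}a_s^\beta\le a_0^\beta$ and $L(T)-L(T-\eta)\le\sqrt\eta$.
\item $\int_I\Gamma\le n^2$.
\item There is $s\in I$ with $a_s\ge a_*$.
\end{enumerate}
By \eqref{doob} and the Mecke formula \cite[Theorem 4.1]{LP}, condition (1) fails with probability at most $C(1+\nu([\delta,\infty)))(Q^{-1}+\tau)\lesssim\delta$. By Markov's inequality, (2) fails with probability $o(1)$, and by \eqref{EG}, (3) fails with probability $O(1/n)$. By \eqref{A}, (4) fails with probability at most $e^{-c_0n}$. Thus all four conditions hold with probability at least $1-O(1/n)-o(1)$ as $\eps\to0$.

Fix a path $L$ satisfying them. Call $[s-\eps,s+\tau]$ a \emph{window} if $s\in I$ and $a_s\ge\delta$. By (1), two such jumps are at distance at least $\delta/Q$, so the windows are disjoint and contained in $I$. By (2), there are at most $\delta^{-\beta}\le Q$ windows, and their jumps have size at most $a_0$. Lemma \ref{jump} and \eqref{use} give, for each window,
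\[
V(s+\tau)\le\exp\big(a_s^\beta-a_s^2\ell/100\big)V(s-\eps)+2a_s+CQ^{-3}.
\]
If $r\in I$ lies outside the windows, there is no jump of size at least $\delta$ in $[r-\tau,r]$. Hence $c(r)-b_\tau\le\Gamma(r)$ if $r$ and $r-\tau$ are good, and $c(r)\le\Gamma(r)$ otherwise. We insert Lemma \ref{drift} in \eqref{ito} in the first case, and \eqref{fkg} in the second. Outside the windows, this gives
\[
dV\le\big(6\Gamma V+CQ^{-3}\big)dr+dL .
\]
By Lemma \ref{short}, $V(T-\eta)\lesssim Q^4$. We apply Gr\"onwall's inequality between the windows and the preceding bound across them. Using (2) and (4), we obtain
\begin{equation}\label{final}
\sup_MV(T)\lesssim\exp\Big(6\int_I\Gamma\Big)\Big(Q^4e^{-a_*^2\ell/100}+L(T)-L(T-\eta)+Q^{-2}\Big).
\end{equation}
By (2) and (3), the right-hand side tends to zero for fixed $n$. Since $n$ is arbitrary, $\sup_MV(T)\to0$ in probability with respect to $L$.

Suppose now that $L$ is $\alpha$-stable, so that $b=0$. Choose $\beta\in(\alpha,1)$ and a small $\gamma_0>0$, and take instead
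\[
a_*=\ell^{-1/2+\gamma_0},\qquad\eta=\ell^{\alpha(-1/2+2\gamma_0)} .
\]
Conditions (1) and (2), and the bound $\int_I\Gamma\le1$, hold with probability tending to one for the same reasons as before. So does (4), since $\eta\,\nu([a_*,1])\gtrsim\ell^{\alpha\gamma_0}$. By the scaling of the stable subordinator, $L(T)-L(T-\eta)\le\ell^{-1/2+3\gamma_0}$ with probability tending to one. Hence \eqref{final} gives
\begin{equation}\label{rate}
\sup_MV(T)\lesssim\ell^{-1/2+3\gamma_0}
\end{equation}
with probability tending to one.

\subsection{Uniformity in the initial condition}

Let $u^{\pm M}$ be the solutions with the values $\pm M$ at time $T/2$. For a function $g$ with $0\le g\le2$, the monotone limits
\[
U^\pm(g)=\lim_{M\to\infty}\int u^{\pm M}(T)g
\]
exist. For every $u_0$, the function $u_\eps(T/2)$ is bounded, so Lemma \ref{comp}(1) gives
\[
U^-(g)\le\int u_\eps(T)g\le U^+(g).
\]
By the positivity of the covariance in \eqref{fkg} and Fatou's lemma,
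\[
\E\big[U^+(g)^2+U^-(g)^2\,\big|\,L\big]\le8|\T|\sup_MV(T).
\]
Each of the functions $\cos(k\cdot x)$ and $\sin(k\cdot x)$ is a difference of two such functions $g$. Since $\sum_{k\in\mathbb{Z}^2}(1+|k|^2)^{-\sigma}<\infty$ for $\sigma>1$, we conclude that
\[
\E\Big[\sup_{u_0}\|u_\eps(T)\|_{H^{-\sigma}}^2\,\Big|\,L\Big]\lesssim\sup_MV(T).
\]
The first assertion of Theorem \ref{main} follows from the convergence of the right-hand side to zero in probability. The second follows from \eqref{rate}, since $\gamma_0$ is arbitrary. \qed

\end{document}
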